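\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\coker}{\mathrm{Coker}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\leib}{\mathrm{Leib}}
\newcommand{\lie}{\mathrm{Lie}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\CCE}{\mathrm{C}}
\newcommand{\HCE}{\mathrm{H}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\cl}{\overline{\mathrm{CL}}{}}
\newcommand{\dl}{\mathrm{d}}
\newcommand{\dce}{\mathrm{d}_{\mathrm{CE}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lf}{\mathfrak{L}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\slf}{\mathfrak{sl}}

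\begin{document}

\title[Vanishing of Leibniz cohomology]{On the vanishing of Leibniz cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite-dimensional Leibniz algebra over an arbitrary field we determine the
degrees in which the cohomology of all finite-dimensional bimodules vanishes. This
extends the vanishing theorem of Feldvoss and Wagemann beyond semi-simple algebras and
supplies its converse. In particular, the second Whitehead lemma characterizes the
semi-simple Leibniz algebras of characteristic zero, while in prime characteristic
there is non-zero cohomology in every degree. For semi-simple Leibniz algebras we also
remove the finiteness hypothesis on the coefficients. The proofs rest on a description
of Leibniz cohomology as a torsion product over a truncated Weil algebra.
\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

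\section*{Introduction}

In \cite[Theorem 4.3]{FW}, Feldvoss and Wagemann prove that $\HL^n(\lf,M)=0$ for all
$n\ge 2$ whenever $\lf$ is a finite-dimensional semi-simple Leibniz algebra over a field
of characteristic zero and $M$ is a finite-dimensional bimodule. For Lie algebras this
goes back to Ntolo \cite{N} and Pirashvili \cite{P}. Examples E and F of \cite{FW} show
that the statement fails for $\slf_2$ in prime characteristic and for a Verma module. The
sequel \cite{FW2} contains vanishing theorems for solvable Leibniz algebras under
hypotheses on the bimodule, and non-vanishing theorems for nilpotent ones. The purpose of
this paper is to find exactly the algebras, ground fields, and degrees for which the
conclusion of \cite[Theorem 4.3]{FW} holds.

Let $\lf\ne 0$ be a finite-dimensional left Leibniz algebra with canonical Lie algebra
$\gf$. In characteristic zero, let $\kf$ be a Levi subalgebra of $\gf$, and let $r$ be the
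dimension of the radical of $\gf$. Inserting an element of $\lf$ into a cochain defines
linear maps
$$\delta^p:\HCE^p(\gf,\kf;\F)\to\HCE^{p-1}(\gf,\kf;\lf^*)\qquad(p\ge 1)$$
between relative Chevalley-Eilenberg cohomology spaces, which are zero for $p>r+1$. We say
that $\lf$ is of {\em Whitehead type\/} if the characteristic is zero and all of these maps
are bijective. Our main result (Theorem \ref{main}) asserts that over any field and for any
fixed integer $n\ge 0$,
$$\begin{array}{c}
\HL^n(\lf,M)=0\mbox{ for every finite-dimensional bimodule }M\\[2pt]
\Longleftrightarrow\quad\lf\mbox{ is of Whitehead type and }n\ge r+2\,.
\end{array}$$
For symmetric bimodules the same holds with $n\ge r+1$, and the cohomology in the remaining
degrees is relative Lie algebra cohomology (Theorem \ref{van}). Semi-simple algebras of
characteristic zero are of Whitehead type with $r=0$, and this case is the theorem of
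Feldvoss and Wagemann. The other values of $r$ that occur are precisely the integers
$r\ge 2$ (Proposition \ref{euler} and Example A).

Consequently, vanishing in degree $2$ or in degree $3$ characterizes the semi-simple Leibniz
algebras of characteristic zero, and vanishing in a higher degree does not (Corollary
\ref{converse}). This should be compared with Zusmanovich's converse of the classical second
Whitehead lemma \cite{Z}, which has exceptions. Moreover, in prime characteristic every
non-zero finite-dimensional Leibniz algebra has, in each degree, an irreducible bimodule with
non-zero cohomology (Corollary \ref{modular}). The Chevalley-Eilenberg counterpart, for
degrees up to the dimension of the Lie algebra, is due to Dzhumadil'daev \cite{D} and to
Farnsteiner and Strade \cite{FS}.

For a semi-simple Leibniz algebra of characteristic zero we also treat coefficients of
arbitrary dimension. We give a formula for the cohomology of every symmetric bimodule
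(Theorem \ref{formula}), and we show that the cohomology of any bimodule either vanishes in
all degrees $n\ge 2$ or is non-zero in infinitely many degrees. For symmetric bimodules we
decide which case occurs (Theorem \ref{dichotomy}).

All of this is derived from Theorem \ref{tor}, which expresses Leibniz cohomology through a
finite-dimensional differential graded algebra $W$. For a Lie algebra and $\kf=0$, the
cohomology of $W$ in positive degrees is a shift of the cohomology $\mathrm{HR}^\bullet$ of
Pirashvili, and our spectral sequence is a relative of his (see \cite[Theorem A]{P} and
\cite[Theorem 2.5]{FW}). The construction of $W$ is borrowed from equivariant cohomology, in
the form given by Kalkman \cite{Ka}. A different differential graded description of Leibniz
cohomology is due to Mostovoy \cite{M}. A by-product (Corollary \ref{tensor}) extends Lodder's
structure theorem \cite{Lo}, which concerns abelian extensions of simple Lie algebras and
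trivial coefficients.

Two limitations should be mentioned. Being of Whitehead type is a finite condition of linear
algebra, but we do not classify the algebras that satisfy it. Secondly, Pirashvili \cite{P2}
conjectured that a finite-dimensional complex Lie algebra is semi-simple as soon as its Leibniz
homology with {\em trivial\/} coefficients vanishes in positive degrees (see also \cite{BW}).
We show that the corresponding statement for Leibniz algebras is false (Example B), but we do
not settle the conjecture for Lie algebras.

Our notation is that of \cite{FW}. The ground field is $\F$, and all Leibniz and Lie algebras
are finite dimensional. Modules may be infinite dimensional, and a module is {\em locally
finite\/} if it is a sum of finite-dimensional submodules. We abbreviate ``differential
graded'' by dg.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{prelim}

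This section fixes the setting and provides three lemmas. The first is used in Section
\ref{weil}, and the other two in Section \ref{nonvanishing}.

Let $\lf$ be a left Leibniz algebra, so that $x(yz)=(xy)z+y(xz)$. The span $\leib(\lf)$ of the
squares is an ideal with $\leib(\lf)\lf=0$, and $\lf_\lie:=\lf/\leib(\lf)$ is a Lie algebra,
which is non-zero if $\lf\ne 0$. The algebra $\lf$ is {\em semi-simple\/} exactly when
$\lf_\lie$ is. Left $\lf$-modules are the same as $\lf_\lie$-modules. A left module $M$ yields
a symmetric bimodule $M_s$ with $m\cdot x=-x\cdot m$ and an anti-symmetric bimodule $M_a$ with
$m\cdot x=0$. In a bimodule $M$ the elements $x\cdot m+m\cdot x$ span an anti-symmetric
sub-bimodule $M_0$, and $M_\sym:=M/M_0$ is symmetric. We refer to \cite[Sections 1 and 4]{FW}
for these facts.

The space $\HL^\bullet(\lf,M)$ is the cohomology of $\CL^n(\lf,M):=\Hom_\F(\lf^{\otimes n},M)$
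with respect to
\begin{align*}
(\dl f)(x_1,\dots,x_{n+1})={}&\sum_{i=1}^n(-1)^{i+1}x_i\cdot f(x_1,\dots,\hat x_i,\dots,x_{n+1})\\
&+(-1)^{n+1}f(x_1,\dots,x_n)\cdot x_{n+1}\\
&+\sum_{i<j}(-1)^if(x_1,\dots,\hat x_i,\dots,x_ix_j,\dots,x_{n+1})\,,
\end{align*}
where $x_ix_j$ replaces $x_j$. It commutes with direct limits in $M$. By
\cite[Lemma 1.4\,(b)]{FW}, every left module $M$ satisfies
\begin{equation}\label{anti}
\HL^0(\lf,M_a)=M\,,\qquad\HL^n(\lf,M_a)\cong\HL^{n-1}(\lf,(\lf^*\otimes M)_s)\quad(n\ge 1)\,.
\end{equation}

We fix an epimorphism $\pi:\lf\to\gf$ onto a Lie algebra such that $\Ker(\pi)\lf=0$. Then $\lf$
is a $\gf$-module via $\pi(x)\cdot y:=xy$, and $\pi$ is $\gf$-linear. We also fix a decomposition
$\gf=\kf\oplus\rf$ of one of two kinds: either $\kf=0$ and $\rf=\gf$, or the characteristic is
zero, $\kf$ is a Levi subalgebra, and $\rf$ is the radical. Put $r:=\dim\rf$. The {\em standard
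choice\/} is $\gf=\lf_\lie$, with $\kf$ a Levi subalgebra in characteristic zero and $\kf=0$ in
prime characteristic.

A $\gf$-module is {\em admissible\/} if it is locally finite, and hence completely reducible,
over $\kf$. For $\kf=0$ this is no condition. An $\lf$-bimodule is admissible if its left action
comes from an admissible $\gf$-module. For the standard choice every finite-dimensional bimodule
is admissible.

For an admissible module $V$, the relative complex $\CCE^\bullet(\gf,\kf;V)$ consists of the
$\kf$-invariant elements of $\Lambda^\bullet\gf^*\otimes V$ that are killed by the contractions
$\iota_a$ with $a\in\kf$. It is concentrated in degrees $0,\dots,r$, it is exact in $V$, and it
commutes with direct limits. Its cohomology is $\HCE^p(\gf,\kf;V)=\HCE^p(\rf,V)^\kf$. In
particular, $\HCE^r(\gf,\kf;-)$ is right exact. Moreover,
\begin{equation}\label{top}
\HCE^r(\gf,\kf;\Lambda^r\rf)\ne 0\,.
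\end{equation}
Indeed, the identity map $\omega\in\CCE^r(\rf,\Lambda^r\rf)$ is invariant. Every cochain of degree
$r-1$ has the form $\iota_a\omega$ and is therefore closed by Cartan's formula.

By a {\em Cartan complex\/} we mean a non-negatively graded cochain complex $(C,\dl)$ of admissible
$\gf$-modules, with action denoted by $\theta$, together with operators $i_x$ of degree $-1$ that
depend linearly on $x\in\lf$ and satisfy
\begin{equation}\label{cartan}
\dl i_x+i_x\dl=\theta_{\pi(x)}\,,\qquad\theta_ai_x-i_x\theta_a=i_{a\cdot x}
\qquad(x\in\lf,\ a\in\gf)\,.
\end{equation}
As $\pi$ is onto, $\gf$ acts trivially on the cohomology of a Cartan complex.

For a bimodule $M$ the map $\dl$ vanishes on $M_0\subseteq\CL^0(\lf,M)$. Let $\cl^\bullet(\lf,M)$
be the complex obtained from $\CL^\bullet(\lf,M)$ by replacing the term $M$ in degree zero by
$M_\sym$. This does not affect the cohomology in positive degrees, and it changes nothing if $M$
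is symmetric.

\begin{lem}\label{cartanlem}
If $M$ is an admissible bimodule, then $\cl^\bullet(\lf,M)$ is a Cartan complex for the natural
action of $\gf$ and $(i_xf)(x_2,\dots,x_n):=f(x,x_2,\dots,x_n)$.
\end{lem}

\begin{proof}
The $\gf$-linearity of $\dl$ and the first identity of (\ref{cartan}) in positive degrees are the
Cartan relations of Loday and Pirashvili (see \cite[Proposition 3.1]{LP}, and \cite[Section 3]{FW2}
for left Leibniz algebras). In degree zero we have $i_x\dl m=-m\cdot x\equiv x\cdot m$ modulo $M_0$.
The second identity is immediate from the definitions.
\end{proof}

The next result is due to Hochschild \cite{H1,H2}.

\begin{lem}\label{efface}
Make the standard choice. Let $V$ be a finite-dimensional $\gf$-module, and let $p>0$. Then every
class in $\HCE^p(\gf,\kf;V)$ becomes zero in some finite-dimensional module containing $V$.
\end{lem}

\begin{proof}
In characteristic zero, Hochschild \cite{H2} proved that the right derived functors of
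$V\mapsto V^\gf$ on the category of locally finite $\gf$-modules are
$V\mapsto\HCE^p(\rf,V)^\gf=\HCE^p(\gf,\kf;V)$. So the class becomes zero in an injective object
containing $V$, and hence in a finite-dimensional submodule of it.

In prime characteristic, $U(\gf)$ is a finitely generated module over a finitely generated central
subalgebra $A$ (see \cite[Chapter VI, \S3]{J}). Let $P_\bullet$ be the Chevalley-Eilenberg
resolution of $\F$, and represent the class by a homomorphism $f:\Omega\to V$, where $\Omega$ is the
image of $P_p$ in $P_{p-1}$. The annihilator $\af$ of $V$ in $A$ has finite codimension. By the
Artin-Rees lemma, $\Omega\cap\af^mP_{p-1}\subseteq\af\Omega\subseteq\Ker(f)$ for some $m$. Hence the
push-out $V'$ of $f$ and $\Omega\to P_{p-1}/\af^mP_{p-1}$ is finite dimensional and contains $V$.
Since $f$ extends to a homomorphism $P_{p-1}\to V'$, the class becomes zero in $V'$.
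\end{proof}

Let $R$ be the space of linear forms on $U(\gf)$ that vanish on an ideal of finite codimension. It
carries the two commuting locally finite actions
$$(a\cdot\varphi)(u):=\varphi(ua)\qquad\mbox{and}\qquad(a*\varphi)(u):=-\varphi(au)\,.$$
We denote the resulting $\gf$-modules by $R_1$ and $R_2$. The antipode gives an isomorphism
$R_1\cong R_2$, and the counit spans a trivial submodule.

\begin{lem}\label{dual}
Make the standard choice, and let $V$ be a locally finite $\gf$-module.
\begin{enumerate}
\item[{\rm (a)}] The map $v\mapsto(u\mapsto u\cdot v)$ is a natural bijection
$V\to(R_2\otimes V)^\gf$. It carries the action on $V$ to the action induced by $R_1$.
\item[{\rm (b)}] $\HCE^p(\gf,\kf;R_2\otimes V)=0$ for every $p>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): The elements of $R\otimes V$ are the linear maps $\varphi:U(\gf)\to V$ vanishing on an ideal of
finite codimension. Invariance means that $\varphi(au)=a\cdot\varphi(u)$ for all $a\in\gf$, that is,
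$\varphi(u)=u\cdot\varphi(1)$. Both assertions follow.

(b): By (a), the functor $N\mapsto\Hom_\gf(N,R_2\otimes V)\cong V\otimes N^*$ is exact on
finite-dimensional modules. A given class comes from a finite-dimensional submodule $N$ of
$R_2\otimes V$, and by Lemma \ref{efface} it becomes zero in a finite-dimensional module
$N'\supseteq N$. The inclusion of $N$ into $R_2\otimes V$ extends to $N'$, so the class is zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Leibniz cohomology and a truncated Weil algebra}\label{weil}

In this section $\pi$ and $\kf$ are arbitrary, subject to the conventions of Section \ref{prelim}.
Let $(a_j)$ be a basis of $\gf$ with dual basis $(\xi_j)$, and let $C$ be a Cartan complex. We extend
$\dl$ and $i_x$ to $\Lambda^\bullet\gf^*\otimes C$ by the Koszul sign rule, so that they anti-commute
with contractions and with left multiplication by the $\xi_j$. Let $\dce$ be the Chevalley-Eilenberg
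differential with coefficients in $C$, and set
$$\partial:=\dce+\dl\,,\qquad J_x:=\iota_{\pi(x)}-i_x\qquad(x\in\lf)\,.$$
Consider the total complexes $X$ and $Y$ of
$$X^{p,q}:=\CCE^p(\gf,\kf;C^q)\qquad\mbox{and}\qquad Y^{p,q}:=\CCE^p(\gf,\kf;\Hom_\F(\lf,C^q))\,.$$
If the elements of $Y$ are viewed as linear maps $\lf\to\Lambda^\bullet\gf^*\otimes C$, then the
differential of $Y$ is
$$(\partial\phi)(x)=\partial(\phi(x))-\sum_j\xi_j\,\phi(a_j\cdot x)\,.$$

\begin{lem}\label{anticommute}
The formula $(Jf)(x):=J_xf$ defines a map $J:X\to Y$ of degree $-1$, and $\partial J=-J\partial$.
\end{lem}

\begin{proof}
By (\ref{cartan}), $J$ is $\gf$-linear. As it also anti-commutes with all contractions, it preserves
relative cochains. Write $[\,,]$ for the anti-commutator. Cartan's formula and (\ref{cartan}) give
\begin{align*}
[\dce,\iota_{\pi(x)}]&=\theta_{\pi(x)}+\sum_j\xi_j\,\iota_{\pi(a_j\cdot x)}\,,
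&[\dl,\iota_{\pi(x)}]&=0\,,\\
[\dce,i_x]&=\sum_j\xi_j\,i_{a_j\cdot x}\,,&[\dl,i_x]&=\theta_{\pi(x)}\,.
\end{align*}
Here $\theta$ acts on $C$ only, and the first sum is the coadjoint action of $\pi(x)$ on
$\Lambda^\bullet\gf^*$. Thus $[\partial,J_x]=\sum_j\xi_jJ_{a_j\cdot x}$, which is the assertion.
\end{proof}

We therefore obtain a cochain complex
$$K^n(C):=X^n\oplus Y^{n-2}\,,\qquad D(f,\phi):=(\partial f,Jf+\partial\phi)\,.$$
The functor $K$ is exact. For $C=\F$, placed in degree zero, we write $W:=K(\F)$, so that
$$W^p=\CCE^p(\gf,\kf;\F)\oplus\CCE^{p-2}(\gf,\kf;\lf^*)\,.$$
Exterior multiplication defines a product
$$(\alpha,\chi)(f,\phi):=(\alpha f,\chi f+\alpha\phi)\qquad((\alpha,\chi)\in W,\ (f,\phi)\in K(C))\,.$$
Since $\partial$ and $J_x$ obey the graded product rule, $W$ is a dg algebra and $K(C)$ is a dg
$W$-module. The algebra $W$ is finite dimensional, it is augmented by $W^0=\F$, and $W^p=0$ for
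$p>r+2$. For $\lf=\gf$ and $\kf=0$ it is the Weil algebra of $\gf$ modulo the square of its curvature
ideal.

The projection $W\to\CCE^\bullet(\gf,\kf;\F)$ is a homomorphism of dg algebras. The connecting maps of
its long exact sequence are the maps
$$\delta^p:\HCE^p(\gf,\kf;\F)\to\HCE^{p-1}(\gf,\kf;\lf^*)$$
induced by $\alpha\mapsto(x\mapsto\iota_{\pi(x)}\alpha)$. Hence there are exact sequences
\begin{equation}\label{hw}
0\to\coker(\delta^{p-1})\to\HCE^p(W)\to\Ker(\delta^p)\to 0\qquad(p\ge 1)\,,
\end{equation}
where $\coker(\delta^0)=0$. Since $\pi$ is onto, $\delta^1$ is injective, and so $\HCE^1(W)=0$.

\begin{lem}\label{ss}
For every Cartan complex $C$ there is a natural first quadrant spectral sequence
$$E_2^{p,q}=\HCE^p(W)\otimes\HCE^q(C)\Longrightarrow\HCE^{p+q}(K(C))\,.$$
In particular, $K$ preserves quasi-isomorphisms.
\end{lem}

\begin{proof}
Give $X^{p,q}$ weight $p$ and $Y^{p,q}$ weight $p+2$, and filter $K(C)$ by weight. This filtration is
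finite. Among the summands of $D$, the map $\dl$ preserves the weight, the Chevalley-Eilenberg
differentials and the contraction $\iota$ raise it by one, and $i$ raises it by two. Relative cochains
form an exact functor, and $\HCE^q(C)$ is a trivial $\gf$-module. Therefore
$E_1^{p,q}=W^p\otimes\HCE^q(C)$, and the differential on $E_1$ is that of $W$.
\end{proof}

The edge map $\HCE^n(K(C))\to\HCE^n(C)$ is induced by the projection $\eta:K(C)\to C$ onto the
component of weight zero. Next, we identify the abutment for Leibniz cochains.

\begin{lem}\label{abutment}
Let $M$ be an admissible bimodule, and let $C:=\cl^\bullet(\lf,M)$.
\begin{enumerate}
\item[{\rm (a)}] $\HCE^n(K(C))=0$ for every $n>r+1$.
\item[{\rm (b)}] If $M$ is symmetric, then the projection of $K(C)$ onto
$X^{\bullet,0}=\CCE^\bullet(\gf,\kf;M)$ is a quasi-isomorphism of dg $W$-modules. The edge map
corresponds to the inflation map $\pi^*:\HCE^n(\gf,\kf;M)\to\HL^n(\lf,M)$ given by
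$\alpha\mapsto\alpha\circ\pi^{\otimes n}$.
\end{enumerate}
\end{lem}

\begin{proof}
The homomorphism $i:C^{q+1}\to\Hom_\F(\lf,C^q)$ of $\gf$-modules is onto. It is bijective if $q\ge 1$,
and also for $q=0$ if $M$ is symmetric. The same is then true for $i:X^{p,q+1}\to Y^{p,q}$. The other
summand of $J$ maps $X^{p,q+1}$ into $Y^{p-1,q+1}$. By induction on $p$, it follows that $J$ maps
$X^{\bullet,\ge 1}$ onto $Y$. By looking at the non-zero component with the smallest $q$, we see that
$J$ is injective on $X^{\bullet,\ge 2}$, and on $X^{\bullet,\ge 1}$ if $M$ is symmetric.

Since $J$ is onto, the inclusion $\Ker(J)\to K(C)$ is a quasi-isomorphism. Moreover, $\Ker(J)$ embeds
into $X/X^{\bullet,\ge 2}$, which is zero in degrees $>r+1$. This proves (a).

If $M$ is symmetric, then $X=\Ker(J)\oplus X^{\bullet,\ge 1}$ as vector spaces. So the projection, which
is a $W$-linear cochain map, restricts to an isomorphism $\Ker(J)\to X^{\bullet,0}$. Finally, let
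$f\in\Ker(J)$ have degree $n$. Then $i_xf=\iota_{\pi(x)}f$ for every $x$. As the contractions
anti-commute with each other and with the $i_x$, induction gives
$$i_{x_n}\cdots i_{x_1}f=\iota_{\pi(x_n)}\cdots\iota_{\pi(x_1)}f\,.$$
This says that the component of $f$ in $X^{0,n}$ is the inflation of its component in $X^{n,0}$.
\end{proof}

For a dg $W$-module $N$, let $\Tor^W(\F,N)$ denote the cohomology of $P\otimes_WN$, where $P\to\F$ is a
semi-free resolution of right dg $W$-modules. The functor $P\otimes_W-$ is exact and preserves
quasi-isomorphisms, and $\Tor$ does not change under restriction along a quasi-isomorphism of dg algebras
(see \cite[\S6]{FHT}). Part (b) of the following result is a formula of Eilenberg-Moore type.

\begin{thm}\label{tor}
Let $M$ be an admissible $\gf$-module.
\begin{enumerate}
\item[{\rm (a)}] There is a spectral sequence
$$E_2^{p,q}=\HCE^p(W)\otimes\HL^q(\lf,M_s)\Longrightarrow\HCE^{p+q}(\gf,\kf;M)$$
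whose edge map is the inflation map.
\item[{\rm (b)}] There is an isomorphism of graded vector spaces
$$\HL^\bullet(\lf,M_s)\cong\Tor^W(\F,\CCE^\bullet(\gf,\kf;M))\,.$$
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) combines Lemmas \ref{ss} and \ref{abutment}.

For (b), let $C$ be any Cartan complex, and let $W$ act on $C$ through the augmentation. Then $\eta$ is
$W$-linear and induces a natural cochain map
$$\eta_C:P\otimes_WK(C)\to\F\otimes_WC=C\,.$$
By Lemma \ref{abutment}\,(b), it suffices to show that $\eta_C$ is a quasi-isomorphism. If $C$ is
concentrated in one degree, then $\gf$ acts trivially, $K(C)=W\otimes C$, and $\eta_C$ is the
quasi-isomorphism $P\otimes C\to C$. In general, the truncations
$$\tau_qC:=\bigl(C^0\to\cdots\to C^{q-1}\to\Ker(\dl|_{C^q})\bigr)$$
are Cartan subcomplexes with union $C$. The projection of $\tau_qC/\tau_{q-1}C$ onto $\HCE^q(C)$, placed
in degree $q$, is a quasi-isomorphism of Cartan complexes. By Lemma \ref{ss}, the claim therefore holds
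for these quotients. The five lemma gives it for every $\tau_qC$, and we pass to the direct limit.
\end{proof}

\begin{cor}\label{tensor}
Suppose that $\delta^p$ is injective for every $p\ge 1$, and let $Q$ be the graded vector space with
$Q^p:=\coker(\delta^p)$. Then for every admissible $\gf$-module $M$ we have
$$\HL^\bullet(\lf,M_s)\cong T(Q)\otimes\HCE^\bullet(\gf,\kf;M)\,,$$
where $T(Q)$ denotes the tensor algebra of $Q$.
\end{cor}

\begin{proof}
Choose a space of cocycles in $\CCE^{p-1}(\gf,\kf;\lf^*)\subseteq W^{p+1}$ that maps bijectively onto
$Q^p$, and let $Q'$ be the sum of these spaces. Then $W':=\F\oplus Q'$ is a subalgebra of $W$ with zero
differential and $Q'Q'=0$. By (\ref{hw}), its inclusion is a quasi-isomorphism. As $Q'$ annihilates
$\CCE^\bullet(\gf,\kf;M)$, the bar complex computing $\Tor^{W'}(\F,\CCE^\bullet(\gf,\kf;M))$ is
$T(Q)\otimes\CCE^\bullet(\gf,\kf;M)$ with the differential of the second factor.
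\end{proof}

\noindent {\bf Remark.} The hypothesis of Corollary \ref{tensor} holds if the characteristic is zero,
$\lf=\gf$, and $\gf$ has a derivation $E$ that kills $\kf$ and is diagonalizable on $\rf$ with positive
integer eigenvalues. Indeed, the cup product with the cocycle $E\in\CCE^1(\gf,\kf;\gf)$, composed with
$\delta^p$, is induced by the operator $\sum_j\xi_j\iota_{E(a_j)}$. This operator is invertible on
$\CCE^p(\gf,\kf;\F)$ for $p\ge 1$. In particular, the corollary applies to every Lie algebra of
characteristic zero with abelian radical, and so it extends the structure theorem of \cite{Lo} to
arbitrary finite-dimensional symmetric coefficients.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Leibniz algebras of Whitehead type}\label{whitehead}

In this section and the next we assume that $\lf\ne 0$, and we make the standard choice unless we say
otherwise. Recall that $\lf$ is of {\em Whitehead type\/} if the characteristic is zero and $\delta^p$
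is bijective for every $p\ge 1$. It will follow from Theorem \ref{main} that this does not depend on the
Levi subalgebra. We begin with a reformulation and some necessary conditions.

\begin{pro}\label{euler}
Over any field, $\lf$ is of Whitehead type if and only if $\HCE^p(W)=0$ for every $p>0$. In this case,
zero is not a weight of the $\kf$-module $\rf$ over the algebraic closure of $\F$. In particular, $\lf$
is perfect and $r\ne 1$.
\end{pro}

\begin{proof}
In characteristic zero the equivalence follows from (\ref{hw}). Now let the characteristic be arbitrary,
and suppose that $\HCE^p(W)=0$ for every $p>0$. Computing the Euler characteristic of $W$ gives
\begin{equation}\label{chi}
1=\sum_p(-1)^p\dim\bigl(\Lambda^p\rf^*\otimes(\F\oplus\lf^*)\bigr)^\kf\,.
\end{equation}
If $\kf=0$, then $r>0$, and the right-hand side is $(1+\dim\lf)(1-1)^r=0$. Hence $\kf\ne 0$, and in
particular the characteristic is zero. Over the algebraic closure, the virtual $\kf$-module
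$\sum_p(-1)^p\Lambda^p\rf^*$ has the formal character $\prod_\mu(1-e^{-\mu})$, where $\mu$ runs through
the weights of $\rf$ with multiplicities. By (\ref{chi}) this character is non-zero, so no $\mu$ is zero.
Thus $\rf$ has no trivial quotient as a $\kf$-module. This shows that $r\ne 1$ and that
$\lf/\lf\lf=\gf/[\gf,\gf]=0$.
\end{proof}

We can now prove the vanishing theorem.

\begin{thm}\label{van}
Let $\lf$ be of Whitehead type.
\begin{enumerate}
\item[{\rm (a)}] For every admissible $\gf$-module $M$ and every $n\ge 0$, inflation is an isomorphism
$\HCE^n(\gf,\kf;M)\cong\HL^n(\lf,M_s)$. In particular, $\HL^n(\lf,M_s)=0$ for $n\ge r+1$.
\item[{\rm (b)}] For every admissible bimodule $M$ we have $\HL^n(\lf,M)=0$ for $n\ge r+2$, and there is
a long exact sequence
\begin{align*}
0&\to M_0\to\HL^0(\lf,M)\to M_\sym^\gf\to\Hom_\gf(\lf,M_0)\to\HL^1(\lf,M)\\
&\to\HCE^1(\gf,\kf;M_\sym)\to\HCE^1(\gf,\kf;\lf^*\otimes M_0)\to\HL^2(\lf,M)\to\cdots\,.
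\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
The spectral sequence of Theorem \ref{tor}\,(a) is concentrated in the column $p=0$, which gives (a).
Part (b) follows from the long exact sequence of $0\to M_0\to M\to M_\sym\to 0$ by (\ref{anti}) and (a).
\end{proof}

\noindent {\bf Remark.} If $\lf$ is semi-simple and the characteristic is zero, then $r=0$, and the only
condition to be checked is $(\lf^*)^\gf=0$. It holds because $(\lf^*)^\gf$ is dual to
$\lf/\lf\lf=\gf/[\gf,\gf]$. So $\lf$ is of Whitehead type, and Theorem \ref{van} specializes to
\cite[Theorem 4.3]{FW}, including the five-term exact sequence given there.
\vspace{.3cm}

Whitehead type can also be recognized from finitely many cohomology spaces with trivial coefficients.

\begin{pro}\label{test}
In characteristic zero, $\lf$ is of Whitehead type if and only if the inflation map
$\HCE^n(\gf,\kf;\F)\to\HL^n(\lf,\F)$ is bijective for every $n\le r+1$.
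\end{pro}

\begin{proof}
One implication is contained in Theorem \ref{van}. For the other, suppose that $m>0$ is minimal with
$\HCE^m(W)\ne 0$. Then $2\le m\le r+2$, and Theorem \ref{tor}\,(a) yields an exact sequence
$$\HCE^{m-1}(\gf,\kf;\F)\to\HL^{m-1}(\lf,\F)\to\HCE^m(W)\to\HCE^m(\gf,\kf;\F)\to\HL^m(\lf,\F)\,.$$
The first map is onto. The last map is injective, because either $m\le r+1$ or its source is zero. Hence
$\HCE^m(W)=0$, a contradiction.
\end{proof}

The next example shows that Theorem \ref{van} applies to algebras that are not semi-simple. Its Leibniz
homology with trivial real coefficients is computed in \cite{Lo}.
\vspace{.3cm}

\noindent {\bf Example A.} Let the characteristic be zero, let $d\ge 2$, and let
$\lf=\gf:=\kf\ltimes V$, where $V:=\F^d$ and $\kf:=\slf(V)$. Then $r=d$. The $\kf$-modules $\Lambda^pV$
with $0\le p\le d$ are irreducible, and none of them is the adjoint module. They are trivial only for
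$p=0,d$ and isomorphic to $V^*$ only for $p=d-1$. Hence $\CCE^\bullet(\gf,\kf;\F)$ is spanned by $1$ and a
volume form $\omega$ on $V$, while $\CCE^\bullet(\gf,\kf;\gf^*)$ is one-dimensional and lies in degree
$d-1$. As the contraction of $\omega$ with a non-zero vector of $V$ is non-zero, $\delta^d$ is bijective.
Thus $\gf$ is of Whitehead type, and
$$\HL^n(\gf,M_s)\cong\HCE^n(V,M)^\kf$$
for every finite-dimensional $\gf$-module $M$. In particular, the five-dimensional Lie algebra
$\slf_2\ltimes\F^2$ satisfies $\HL^n(\gf,M)=0$ for all $n\ge 4$ and all finite-dimensional bimodules $M$.

For a non-Lie example, let $I$ be a finite-dimensional irreducible $\kf$-module that is not an exterior
power of $V^*$, and let $V$ act trivially on it. Then $\gf\oplus I$ with the product
$(a,v)(b,w):=([a,b],a\cdot w)$ has Leibniz kernel $I$. It is again of Whitehead type, because
$\CCE^\bullet(\gf,\kf;I^*)=0$.

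%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The converse of the vanishing theorem}\label{nonvanishing}

In this section we show that Theorem \ref{van} accounts for all degrees in which the cohomology of every
finite-dimensional bimodule vanishes. The argument uses the spaces
$$\Phi^q:=\HL^q(\lf,(R_1)_s)\,.$$
We prove that their non-zero terms are at most $r+1$ apart unless $\lf$ is of Whitehead type, and that
each non-zero term forces non-vanishing in $r+1$ consecutive degrees.

\begin{lem}\label{gap}
We have $\Phi^0=\F$, and every $\Phi^q$ is finite dimensional. If $\lf$ is not of Whitehead type and
$\Phi^j\ne 0$, then $\Phi^q\ne 0$ for some $q$ with $j<q\le j+r+1$.
\end{lem}

\begin{proof}
By Lemma \ref{dual} and $R_1\cong R_2$, the spectral sequence $E_2^{p,q}=\HCE^p(W)\otimes\Phi^q$ of
Theorem \ref{tor}\,(a) converges to $\F$, concentrated in degree zero. Hence $\Phi^0=\F$. For $q>0$ we
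have $E_\infty^{0,q}=0$. So $\Phi^q$ has a finite filtration whose factors embed into the spaces
$E_m^{m,q-m+1}$ with $m\ge 2$, and these are finite dimensional by induction on $q$.

Now suppose that $\lf$ is not of Whitehead type, and let $t$ be maximal with $\HCE^t(W)\ne 0$. Then
$0<t\le r+2$ by Proposition \ref{euler}. The space $E_2^{t,j}$ is non-zero, no non-zero differential leaves
it, and $E_\infty^{t,j}=0$. Consequently, some differential $E_m^{t-m,j+m-1}\to E_m^{t,j}$ with
$2\le m\le t$ is non-zero, and $q:=j+m-1$ has the required properties.
\end{proof}

\begin{thm}\label{nonvan}
Let $n\ge 0$, and suppose that $n\le r$ or that $\lf$ is not of Whitehead type. Then for every non-zero
finite-dimensional $\gf$-module $N$ there is a finite-dimensional irreducible $\gf$-module $M$ such that
$\HL^n(\lf,(N\otimes M)_s)\ne 0$.
\end{thm}

\begin{proof}
Suppose that there is no such module. By the long exact sequence and by passing to direct limits, we obtain
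\begin{equation}\label{assume}
\HL^n(\lf,(N\otimes M)_s)=0\quad\mbox{for every locally finite module }M\,.
\end{equation}
Put $I^\bullet:=\CL^\bullet(\lf,(R_1)_s)$, and let $\gf$ act on $I^q=(\lf^{\otimes q})^*\otimes R$ through
$R_2$ only. The two actions on $R$ commute, so $I^\bullet$ is a complex of locally finite $\gf$-modules with
cohomology $\Phi^\bullet$. By Lemma \ref{dual}, every locally finite module $V$ satisfies
\begin{equation}\label{universal}
(I^\bullet\otimes V)^\gf\cong\CL^\bullet(\lf,V_s)\,,\qquad\HCE^p(\gf,\kf;I^q\otimes V)=0\quad(p>0)\,.
\end{equation}

Let $j$ be the largest integer with $j\le n$ and $\Phi^j\ne 0$. We claim that
$$1\le n-j\le r\,.$$
The second inequality is clear if $n\le r$, and otherwise it follows from Lemma \ref{gap}. For the first,
note that $(I^\bullet\otimes N\otimes R_2)^\gf\cong I^\bullet\otimes N$ by Lemma \ref{dual}\,(a). Hence
(\ref{assume}) for $M=R_2$ and (\ref{universal}) give $\Phi^n\otimes N=0$, so that $j<n$.

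Let $Z^q\subseteq I^q$ be the submodule of cocycles. By the choice of $j$, the sequences
$0\to Z^q\to I^q\to Z^{q+1}\to 0$ are exact for $j\le q<n$. We tensor them with $V:=N\otimes M$, where $M$
is locally finite, and use (\ref{universal}) to obtain
\begin{align*}
\HCE^{n-j}(\gf,\kf;Z^j\otimes V)&\cong\HCE^1(\gf,\kf;Z^{n-1}\otimes V)\\
&\cong\coker\bigl((I^{n-1}\otimes V)^\gf\to(Z^n\otimes V)^\gf\bigr)\cong\HL^n(\lf,V_s)=0\,.
\end{align*}
Thus the statement
\begin{equation}\label{shift}
\HCE^p(\gf,\kf;Z^j\otimes N\otimes M)=0\quad\mbox{for every locally finite module }M
\end{equation}
holds for $p=n-j$. The counit gives an exact sequence $0\to M\to R_2\otimes M\to M'\to 0$ of locally finite
modules. Together with Lemma \ref{dual}\,(b), it shows that (\ref{shift}) for $p$ implies (\ref{shift}) for
$p+1$. Since $n-j\le r$, we conclude that (\ref{shift}) holds for $p=r$.

On the other hand, $\Phi^j\otimes N$ is a non-zero finite-dimensional quotient of $Z^j\otimes N$. For
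$M:=(\Phi^j\otimes N)^*\otimes\Lambda^r\rf$, the module $Z^j\otimes N\otimes M$ therefore maps onto
$\Lambda^r\rf$. As $\HCE^r(\gf,\kf;-)$ is right exact, this contradicts (\ref{top}).
\end{proof}

We now come to the main result of the paper.

\begin{thm}\label{main}
Let $\lf\ne 0$ be a finite-dimensional left Leibniz algebra over an arbitrary field, and let $n\ge 0$ be an
integer. Then the following statements are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\HL^n(\lf,M)=0$ for every finite-dimensional bimodule $M$.
\item[{\rm (ii)}] $\HL^n(\lf,M)=0$ for every finite-dimensional irreducible anti-symmetric bimodule $M$.
\item[{\rm (iii)}] $\lf$ is of Whitehead type and $n\ge\dim\mathrm{Rad}(\lf_\lie)+2$.
\end{enumerate}
Moreover, $\HL^n(\lf,M)=0$ for every finite-dimensional symmetric bimodule $M$ if and only if $\lf$ is of
Whitehead type and $n\ge\dim\mathrm{Rad}(\lf_\lie)+1$.
\end{thm}

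\begin{proof}
Theorem \ref{van} shows that (iii) implies (i), and (i) clearly implies (ii). If (ii) holds, then $n\ge 1$ by
(\ref{anti}), and $\HL^{n-1}(\lf,(\lf^*\otimes M)_s)=0$ for every finite-dimensional irreducible $\gf$-module
$M$. Theorem \ref{nonvan} for $N=\lf^*$ now gives (iii). The last assertion follows from Theorem \ref{van}\,(a)
and Theorem \ref{nonvan} for $N=\F$.
\end{proof}

As a first consequence we obtain the converse of the second Whitehead lemma for Leibniz algebras.

\begin{cor}\label{converse}
For a finite-dimensional left Leibniz algebra $\lf\ne 0$ the following statements are equivalent:
\begin{enumerate}
\item[{\rm (i)}] The characteristic is zero and $\lf$ is semi-simple.
\item[{\rm (ii)}] $\HL^2(\lf,M)=0$ for every finite-dimensional bimodule $M$.
\item[{\rm (iii)}] $\HL^2(\lf,M)=0$ for every finite-dimensional symmetric bimodule $M$.
\item[{\rm (iv)}] $\HL^3(\lf,M)=0$ for every finite-dimensional bimodule $M$.
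\end{enumerate}
The degree in {\rm (iv)} cannot be replaced by any $n\ge 4$.
\end{cor}

\begin{proof}
By Theorem \ref{van} and the remark following it, (i) implies the other statements. By Theorem \ref{main}, each
of them implies that $\lf$ is of Whitehead type with $r\le 1$, and then $r=0$ by Proposition \ref{euler}. For the
last assertion see Example A.
\end{proof}

\begin{cor}\label{modular}
Let $\lf\ne 0$ be a finite-dimensional left Leibniz algebra. Suppose that the characteristic is prime or that
$\lf$ is not perfect. Then for every $n\ge 0$ there are finite-dimensional irreducible left $\lf$-modules $M$ and
$M'$ such that $\HL^n(\lf,M_s)\ne 0$ and $\HL^n(\lf,M'_a)\ne 0$.
\end{cor}

\begin{proof}
By Proposition \ref{euler}, $\lf$ is not of Whitehead type. Apply Theorem \ref{nonvan} with $N=\F$, and Theorem
\ref{main}.
\end{proof}

Trivial coefficients alone do not detect semi-simplicity, even if all degrees are used. The following example
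disproves the Leibniz analogue of Pirashvili's conjecture \cite{P2}.
\vspace{.3cm}

\noindent {\bf Example B.} Let the characteristic be zero, and let $\gf:=\kf\ltimes V$ with $\kf:=\slf_2$ and
$V:=\F^2$. The inclusion $\kf\to\gf$ extends to a homomorphism of $\gf$-modules from the induced module
$U(\gf)\otimes_{U(\kf)}\kf=S(V)\otimes\kf$ onto $\gf$, which vanishes on $S^{\ge 2}(V)\otimes\kf$. It therefore
induces an epimorphism of $\gf$-modules
$$\pi:\lf:=B\otimes\kf\to\gf\,,\qquad\mbox{where }B:=S(V)/S^{\ge 4}(V)\,.$$
The product $xy:=\pi(x)\cdot y$ makes $\lf$ a left Leibniz algebra of dimension $30$, and $\pi$ is an epimorphism
of Leibniz algebras with $\Ker(\pi)\lf=0$. As $\gf$ is a quotient of $\lf_\lie$, the algebra $\lf$ is not
semi-simple.

We apply Section \ref{weil} to this $\pi$ and $\kf$. We have $\HCE_p(V,\lf)=\Tor_p^{S(V)}(\F,B)\otimes\kf$. For
$p=0,1,2$ the first factor is $\F$, $S^4(V)$, and $\Lambda^2V\otimes S^3(V)\cong S^3(V)$, respectively, and it is
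zero otherwise. None of these irreducible $\kf$-modules is isomorphic to $\kf^*\cong S^2(V)$. Hence
$\HCE^\bullet(\gf,\kf;\lf^*)=0$, and $W\to\CCE^\bullet(\gf,\kf;\F)$ is a quasi-isomorphism. Theorem \ref{tor}\,(b)
gives $\HL^\bullet(\lf,\F)\cong\Tor^W(\F,W)=\F$. Thus the Leibniz cohomology of $\lf$ with trivial coefficients,
and by duality also its homology, vanishes in all positive degrees.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Semi-simple Leibniz algebras and arbitrary bimodules}\label{semsim}

In this section $\lf\ne 0$ is semi-simple, the characteristic is zero, and $\gf:=\lf_\lie$. We now take $\kf:=0$,
so that every bimodule is admissible and $r=\dim\gf$. As $(\lf^*)^\gf=0$, Whitehead's classical vanishing theorem
gives $\HCE^\bullet(\gf,\lf^*)=0$. Hence $W\to\CCE^\bullet(\gf,\F)$ is a quasi-isomorphism of dg algebras. By
\cite{K}, the inclusion of the invariant forms into $\CCE^\bullet(\gf,\F)$ is also a quasi-isomorphism, and these
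form an exterior algebra $\Lambda(\omega_1,\dots,\omega_\ell)$ on generators of odd degrees $2m_i+1\ge 3$, where
$\ell$ is the rank of $\gf$.

\begin{thm}\label{formula}
Let $M$ be any left $\lf$-module. Then $\HL^\bullet(\lf,M_s)$ is isomorphic to the cohomology of the complex
$$\Bigl(\F[u_1,\dots,u_\ell]\otimes\CCE^\bullet(\gf,M),\ \ \dce+\sum_{i=1}^\ell\frac{\partial}{\partial u_i}
\otimes\omega_i\Bigr)\,,\qquad\deg u_i=2m_i\,.$$
In particular, it depends only on $\gf$ and $M$, and not on $\leib(\lf)$.
\end{thm}

\begin{proof}
By the two quasi-isomorphisms above, the torsion product in Theorem \ref{tor}\,(b) may be computed over
$\Lambda(\omega_1,\dots,\omega_\ell)$. In characteristic zero, the Koszul complex
$\F[u_1,\dots,u_\ell]\otimes\Lambda(\omega_1,\dots,\omega_\ell)$ with differential $u_i\mapsto\omega_i$ is a
semi-free resolution of $\F$.
\end{proof}

Finally, we determine what remains of \cite[Theorem 4.3]{FW} without a finiteness hypothesis on the coefficients.

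\begin{thm}\label{dichotomy}
Let $M$ be any $\lf$-bimodule. Then either $\HL^n(\lf,M)=0$ for every $n\ge 2$, or $\HL^n(\lf,M)\ne 0$ for
infinitely many $n$. If $M$ is symmetric, then the following statements are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\HL^n(\lf,M)=0$ for every $n\ge 1$.
\item[{\rm (ii)}] $\HL^n(\lf,M)=0$ for all sufficiently large $n$.
\item[{\rm (iii)}] $\HCE^n(\gf,M/M^\gf)=0$ for every $n\ge 0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $C:=\cl^\bullet(\lf,M)$, and suppose that there is a largest integer $j$ with $\HCE^j(C)\ne 0$. The top
non-zero degree of $\HCE^\bullet(W)\cong\HCE^\bullet(\gf,\F)$ is $r$. So the corner term $E_2^{r,j}$ in Lemma
\ref{ss} survives, and $\HCE^{r+j}(K(C))\ne 0$. Lemma \ref{abutment} shows that $j\le 1$, and that $j=0$ if $M$
is symmetric. This proves the first assertion and the equivalence of (i) and (ii).

Let $M$ be symmetric, and put $N:=M/M^\gf$. Since $\gf$ is perfect, $\HL^0(\lf,N)=N^\gf=0$. By Theorem \ref{van},
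the trivial bimodule $M^\gf$ has no cohomology in positive degrees. The long exact sequence therefore shows that
(i) is equivalent to $\HL^\bullet(\lf,N)=0$. By Theorem \ref{tor}\,(a), the latter implies (iii). Conversely, if
$j$ is minimal with $\HL^j(\lf,N)\ne 0$, then $E_2^{0,j}$ survives in that spectral sequence, and so
$\HCE^j(\gf,N)\ne 0$.
\end{proof}

\noindent {\bf Example C.} Let $\gf=\slf_2$. Then $\ell=1$ and $\omega_1$ has degree $3$. For a left module $M$,
let $\gamma:M^\gf\to\HCE^3(\gf,M)$ be multiplication by $\omega_1$. We filter the complex of Theorem \ref{formula}
by the degree in $u_1$. Since $\CCE^p(\gf,M)=0$ for $p>3$, the only further differential after taking
Chevalley-Eilenberg cohomology is given by non-zero multiples of $\gamma$. Hence for every $k\ge 1$ we obtain
\begin{align*}
\HL^{2k}(\lf,M_s)&\cong\HCE^2(\gf,M)\oplus\Ker(\gamma)\,,\\
\HL^{2k+1}(\lf,M_s)&\cong\HCE^1(\gf,M)\oplus\coker(\gamma)\,,
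\end{align*}
while $\HL^1(\lf,M_s)\cong\HCE^1(\gf,M)$. For the complex Verma module $V(-2)$, the Chevalley-Eilenberg cohomology
is one-dimensional in degrees $1$ and $2$ and zero otherwise (see \cite[Example F]{FW}). Consequently,
$\HL^n(\lf,V(-2)_s)$ is one-dimensional for every $n\ge 1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BW}
D. Burde and F. Wagemann:
Sympathetic Lie algebras and adjoint cohomology for Lie algebras,
arXiv:1908.05963.

\bibitem{D}
A. S. Dzhumadil'daev:
Cohomology of truncated coinduced representations of Lie algebras of positive characteristic,
{\it Math. USSR-Sb.} {\bf 66} (1990), 461--473.

\bibitem{FS}
R. Farnsteiner and H. Strade:
Shapiro's lemma and its consequences in the cohomology theory of modular Lie algebras,
{\it Math. Z.} {\bf 206} (1991), 153--168.

\bibitem{FW}
J. Feldvoss and F. Wagemann:
On Leibniz cohomology,
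{\it J. Algebra} {\bf 569} (2021), 276--317; arXiv:1902.06128.

\bibitem{FW2}
J. Feldvoss and F. Wagemann:
On the cohomology of solvable Leibniz algebras,
arXiv:2304.03116.

\bibitem{FHT}
Y. F\'elix, S. Halperin, and J.-C. Thomas:
{\it Rational Homotopy Theory},
Graduate Texts in Mathematics {\bf 205}, Springer, New York, 2001.

\bibitem{H1}
G. Hochschild:
Cohomology classes of finite type and finite dimensional kernels for Lie algebras,
{\it Amer. J. Math.} {\bf 76} (1954), 763--778.

\bibitem{H2}
G. Hochschild:
Lie algebra cohomology and affine algebraic groups,
{\it Illinois J. Math.} {\bf 18} (1974), 170--176.

\bibitem{J}
N. Jacobson:
{\it Lie Algebras},
Interscience, New York, 1962.

\bibitem{Ka}
J. Kalkman:
BRST model for equivariant cohomology and representatives for the equivariant Thom class,
{\it Comm. Math. Phys.} {\bf 153} (1993), 447--463.

\bibitem{K}
J.-L. Koszul:
Homologie et cohomologie des alg\`ebres de Lie,
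{\it Bull. Soc. Math. France} {\bf 78} (1950), 65--127.

\bibitem{LP}
J.-L. Loday and T. Pirashvili:
Universal enveloping algebras of Leibniz algebras and (co)homology,
{\it Math. Ann.} {\bf 296} (1993), 139--158.

\bibitem{Lo}
J. Lodder:
A structure theorem for Leibniz homology,
arXiv:1104.0972.

\bibitem{M}
J. Mostovoy:
Differential graded Lie algebras and Leibniz algebra cohomology,
arXiv:1910.03754.

\bibitem{N}
P. Ntolo:
Homologie de Leibniz d'alg\`ebres de Lie semi-simples,
{\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 318} (1994), 707--710.

\bibitem{P}
T. Pirashvili:
On Leibniz homology,
{\it Ann. Inst. Fourier} {\bf 44} (1994), 401--411.

\bibitem{P2}
T. Pirashvili:
On strongly perfect Lie algebras,
{\it Comm. Algebra} {\bf 41} (2013), 1619--1625.

\bibitem{Z}
P. Zusmanovich:
A converse to the second Whitehead lemma,
{\it J. Lie Theory} {\bf 18} (2008), 295--299.

\end{thebibliography}

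\end{document}
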